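# Simple algebras and II₁ factors as twisted tensor products of commutative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the twisted tensor products of $K^n$ with $K^m$ in the limit of infinite $n$ and $m$. A simple algebra of countable dimension, tensored with $M_{2^\infty}(K)$, is a twisted tensor product of two copies of $\varinjlim K^{2^n}$ if and only if its center is $K$. Every separable II₁ factor that is McDuff or has a Cartan subalgebra is a twisted tensor product of two copies of $L^\infty(\mathbb T)$. That is, it contains unitaries $u,v$ such that the products $u^kv^l$ form an orthonormal basis.

## Introduction

Let $K$ be a field. A $K$-algebra is a twisted tensor product of two subalgebras $A$ and $B$ when multiplication identifies it with the vector space $A\otimes B$. The notion goes back to [Ma] and [Ta]. It is the counterpart for algebras of an exact factorization of a group, and in noncommutative geometry it stands for the product of two spaces (see [CSV], and [E] for C\*-algebras). The central question is which algebras can be built in this way from given $A$ and $B$.

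The question was first studied systematically for functions on finite sets. Cibils [C] settled the case of $K^n$ with $K^2$, and further cases were treated in [JLNS]. Arce, Guccione, Guccione and Valqui [AGGV] constructed three families of twisted tensor products of $K^n$ with $K^m$ and determined all of them for $n=m=3$. The algebras $\Lambda$ that arise are very special. For minimal idempotents $e\in K^n$ and $f\in K^m$ the space $e\Lambda f$ has dimension one, so the only simple ones are the matrix algebras $M_n(K)$. Groups are similarly rigid: by Itô's theorem [I], a product of two abelian groups is metabelian, and hence amenable.

In this paper we let $n$ and $m$ tend to infinity, and we show that this rigidity disappears. There are two natural limits of the algebras $K^n$. The algebraic one is the algebra $\mathcal C$ of locally constant functions on the Cantor set. The measurable one, for $K=\mathbb C$, is $L^\infty(\mathbb T)$. We prove the following results.

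1. Let $\Lambda$ be a simple algebra of at most countable dimension over any field. Then $\Lambda\otimes M_{2^\infty}(K)$ is a twisted tensor product of $\mathcal C$ with $\mathcal C$ if and only if the center of $\Lambda$ is $K$. The twisting map can be chosen bijective (Theorem 2.4).
2. For every separable II₁ factor $P$, the factor $P\bar\otimes R$ is a twisted tensor product of $L^\infty(\mathbb T)$ with $L^\infty(\mathbb T)$, with unitary twisting map (Theorem 3.6). Here $R$ is the hyperfinite II₁ factor.
3. The same holds, without tensoring with $R$, for every separable II₁ factor with a Cartan subalgebra (Theorem 4.4).

In (2) and (3) the conclusion says that the factor has an orthonormal basis $\{u^kv^l\}_{k,l\in\mathbb Z}$, as the noncommutative torus does. As far as we know, all previous examples of factors with such a basis were amenable. Ours include factors with property (T), so Itô's theorem has no analogue for von Neumann algebras. In (1) and (2) the stabilization cannot be omitted in general.

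The closest earlier work is that of Ge and Popa [GP], who studied the factors densely spanned by products of hyperfinite or abelian subalgebras. Popa [P1] studied the factors that are cyclic bimodules over a maximal abelian subalgebra, a class containing those with a Cartan subalgebra. These are spanning conditions, whereas we also require the two abelian subalgebras to be exactly independent. Independence was known for two *hyperfinite* subfactors of certain nonamenable factors [P2, Corollary 2.4]. Kadison's problem, on the existence of some orthonormal basis of unitaries, was recently solved in [HTZ].

As in [P1], we construct the two subalgebras by refining finite partitions of unity. We borrow an encoding of Feige, Kilian and Naor [FKN], Vaidman's nonlocal measurement scheme [V], the mean value property of Das and Peterson [DP], and random labelings in the spirit of [AW].

The paper has five sections. In Section 1 we fix the definitions and describe a way of refining pairs of partitions. Sections 2, 3 and 4, which are independent of each other, contain the proofs of (1), (2) and (3). In Section 5 we give examples.

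## 1. Preliminaries

Algebras are associative and unital, and subalgebras contain the unit. We use the following notation.

- $E^{ij}$ are the matrix units. We identify $M_n(\Lambda)$ with $\Lambda\otimes M_n(K)$, and $x\in\Lambda$ with $x\otimes 1$.
- $M_{2^\infty}(K)$ is the union of the unital inclusions $M_2(K)\subset M_4(K)\subset\cdots$, and $\mathcal C$ is the union of the diagonal subalgebras $K^2\subset K^4\subset\cdots$.
- Von Neumann algebras have separable predual and come with a faithful normal tracial state $\tau$. We write $\|x\|_2=\tau(x^*x)^{1/2}$.
- A II₁ factor $M$ is *McDuff* if $M\cong M\bar\otimes R$. A *Cartan subalgebra* of $M$ is a maximal abelian subalgebra whose normalizer generates $M$.

### 1.1 Twisted tensor products

Suppose that the multiplication $A\otimes B\to\Lambda$ is bijective. The *twisting map* $B\otimes A\to A\otimes B$ sends $b\otimes a$ to the tensor that corresponds to $ba$. It is bijective exactly when the multiplication $B\otimes A\to\Lambda$ is.

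**Definition 1.1.** A von Neumann algebra $M$ is a *tracial twisted tensor product* of two von Neumann subalgebras $A$ and $B$ if $a\otimes b\mapsto ab$ extends to a unitary $L^2(A)\otimes L^2(B)\to L^2(M)$.

Equivalently, $\tau(ab)=\tau(a)\tau(b)$ for all $a\in A$ and $b\in B$, and the products $ab$ span a dense subspace of $L^2(M)$. Taking adjoints, the same holds in the other order. So there is a unitary twisting map $L^2(B)\otimes L^2(A)\to L^2(A)\otimes L^2(B)$. In finite dimension we recover a twisted tensor product in the algebraic sense.

If $A$ and $B$ are diffuse and abelian, they are isomorphic to $L^\infty(\mathbb T)$, so they are generated by Haar unitaries $u$ and $v$. The definition then says that $\{u^kv^l\}$ is an orthonormal basis of $L^2(M)$.

### 1.2 Pairs of partitions

A *partition* of an algebra $\Lambda$ is a finite family of nonzero orthogonal idempotents with sum $1$. In a von Neumann algebra we require them to be projections. A *pair* $(\alpha,\beta)$ consists of two partitions $\alpha=(e_s)_{s\in S}$ and $\beta=(f_t)_{t\in T}$, and its *cells* are the elements $(e_s,f_t)$ of $\alpha\times\beta$. We write $[\alpha\beta]$ for the span of the products $e_sf_t$. Since $\Lambda=\bigoplus e_s\Lambda f_t$, the nonzero products are linearly independent. In a von Neumann algebra they are orthogonal, and $\|e_sf_t\|_2^2=\tau(e_sf_t)$.

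A pair $(\alpha',\beta')=((e'_i)_{i\in I},(f'_j)_{j\in J})$ *refines* $(\alpha,\beta)$ if each $e_s$ is a sum of members of $\alpha'$ and each $f_t$ is a sum of members of $\beta'$. We then say that $i$ lies *over* $s$ if $e'_i\le e_s$, and similarly for $j$ and $t$. Clearly $[\alpha\beta]\subseteq[\alpha'\beta']$.

**Definition 1.2.** A pair is *full* if $e_sf_t\neq0$ and $f_te_s\neq0$ for all $s,t$. A pair in a von Neumann algebra is *unbiased* if $|S|=|T|$ and $\tau(e_sf_t)=|S|^{-2}$ for all $s,t$.

A refinement of a full or unbiased pair usually loses that property. The construction below will restore it.

### 1.3 Encoded refinements

For $N\ge2$ let $X=\mathbb Z_N^N$, with coordinates indexed by $\mathbb Z_N$. The next lemma is the protocol of [FKN], padded so that both messages have the same length.

**Lemma 1.3.** *There are a set $\Omega$ with $N^{2N-1}$ elements and maps*
$$\mathrm{enc}_1\colon\mathbb Z_N\times\Omega\to X,\qquad \mathrm{enc}_2\colon X\times\Omega\to X,\qquad \mathrm{dec}\colon X\times X\to\mathbb Z_N$$
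*such that, for all $i\in\mathbb Z_N$ and $\phi\in X$, the map $\omega\mapsto(\mathrm{enc}_1(i,\omega),\mathrm{enc}_2(\phi,\omega))$ is a bijection from $\Omega$ onto $\mathrm{dec}^{-1}(\phi_i)$.*

*Proof.* Let $\Omega=\mathbb Z_N\times X\times\mathbb Z_N^{N-2}$. For $\omega=(\theta,r,\rho)$ set
$$\mathrm{enc}_1(i,\omega)=(i+\theta,\,r_{i+\theta},\,\rho),\qquad \mathrm{enc}_2(\phi,\omega)_k=\phi_{k-\theta}+r_k,\qquad \mathrm{dec}(m,m')=m'_{m_0}-m_1.$$
The map in the statement takes values in $\mathrm{dec}^{-1}(\phi_i)$. It is injective, because its first component determines $\theta$ and $\rho$, and then its second component determines $r$. Finally, each fiber of $\mathrm{dec}$ has $N^{2N-1}$ elements. ∎

**Construction 1.4.** Let $(\alpha',\beta')$ refine $(\alpha,\beta)$, let $N\ge\max(2,|I|)$, and regard $I$ as a subset of $\mathbb Z_N$. Let $\Omega_0$ be a finite set or $[0,1)$, and let $c\colon I\times J\times\Omega_0\to\mathbb Z_N$ be a measurable function. Extending by zero, we view $c(\cdot,j,u)$ as an element of $X$. In the tensor product of $\Lambda$ with the algebra of functions of $(u,\omega)\in\Omega_0\times\Omega$, define for $m,m'\in X$
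$$e''_{s,m}=\sum_{i\text{ over }s}e'_i\otimes 1_{\{\mathrm{enc}_1(i,\omega)=m\}},\qquad f''_{t,m'}=\sum_{j\text{ over }t}f'_j\otimes1_{\{\mathrm{enc}_2(c(\cdot,j,u),\omega)=m'\}}.$$
These are two families of orthogonal idempotents, with $\sum_me''_{s,m}=e_s$ and $\sum_{m'}f''_{t,m'}=f_t$. Moreover
$$e''_{s,m}f''_{t,m'}=\sum_{(i,j)\text{ over }(s,t)}e'_if'_j\otimes1_{D(i,j,m,m')},\tag{1.1}$$
where $D(i,j,m,m')$ is the set on which both conditions hold. The same formula holds with both products reversed. For fixed $(i,j)$ the sets $D(i,j,m,m')$ partition $\Omega_0\times\Omega$. By Lemma 1.3,
$$D(i,j,m,m')\ \text{ projects bijectively onto }\ \{u\in\Omega_0: c(i,j,u)=\mathrm{dec}(m,m')\}.\tag{1.2}$$

## 2. Simple algebras

### 2.1 Pure cells

In this subsection $\Lambda$ is a simple algebra with center $K$, and $(\alpha,\beta)$ is a pair in $\Lambda$. We fix a finite linearly independent set $Y\subset\Lambda$ such that each $y\in Y$ belongs to some $e_{s(y)}\Lambda f_{t(y)}$.

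Consider a refinement of $(\alpha,\beta)$ in $M_n(\Lambda)$. We call a cell $(p,q)$ *pure* if $pyq\neq0$ for at most one $y\in Y$. We call a member of either partition *clean* if all the cells that contain it are pure. We first produce a few clean members, and then use them to remove all the impure cells.

**Lemma 2.1.** *For each $y_0\in Y$ there is a refinement of $(\alpha,\beta)$, in some $M_n(\Lambda)$, with a cell $(p,q)$ such that $p$ and $q$ are clean and $py_0q\ne0$.*

*Proof.* The $\Lambda\otimes\Lambda^{\rm op}$-module $\Lambda$ is simple, and its endomorphism ring is $K$. By the Jacobson density theorem, for each $y\in Y$ there are a row $a^y$ and a column $b^y$, with entries in $\Lambda$, such that $a^yy'b^y=\delta_{yy'}$ for all $y'\in Y$. We may assume that $a^y=a^ye_{s(y)}$ and $b^y=f_{t(y)}b^y$.

Let $Y_1=\{y: s(y)=s(y_0)\}$ and $Y_2=\{y:t(y)=t(y_0)\}$. We define columns $\kappa_y$ ($y\in Y_1$) and rows $\rho_y$ ($y\in Y_2$) of a common length $n$, and we abbreviate $\kappa=\kappa_{y_0}$ and $\rho=\rho_{y_0}$. Their coordinates are divided into blocks: one for $y_0$, one for each $y\in Y_1\setminus\{y_0\}$, and a separate one for each $y\in Y_2\setminus\{y_0\}$.

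- In the block of $y\in Y_1$ we put $a^y$ into $\rho$ and $b^y$ into $\kappa_y$.
- In the block of $y\in Y_2$ we put $a^y$ into $\rho_y$ and $b^y$ into $\kappa$.

All other entries are zero. Then $\rho_y=\rho_ye_{s(y)}$, $\kappa_y=f_{t(y)}\kappa_y$, and for all $y'\in Y$
$$\rho\,y'\kappa_y=\delta_{yy'}\quad(y\in Y_1),\qquad \rho_y\,y'\kappa=\delta_{yy'}\quad(y\in Y_2).$$
It follows that the matrices $q_y=\kappa_y\rho y$ ($y\in Y_1$) are nonzero orthogonal idempotents with $q_y\le f_{t(y)}$. Likewise the matrices $p_y=y\kappa\rho_y$ ($y\in Y_2$) are nonzero orthogonal idempotents with $p_y\le e_{s(y)}$. Complete these two families to partitions refining $\beta$ and $\alpha$, and set $p=p_{y_0}=y_0\kappa\rho$ and $q=q_{y_0}=\kappa\rho y_0$.

If $y\notin Y_1$, then $\rho y=0$, and so $py=0$. If $y\in Y_1$, then $\rho yq_y=\rho y$, and so $py=pyq_y$. Hence $p$ is clean. Symmetrically, $yq=0$ for $y\notin Y_2$ and $yq=p_yyq$ for $y\in Y_2$, so $q$ is clean. Finally, $\rho(py_0q)\kappa=1$. ∎

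**Proposition 2.2.** *There is a refinement of $(\alpha,\beta)$, in some $M_{2^k}(\Lambda)$, all of whose cells are pure.*

*Proof.* Take the block diagonal sum of the refinements given by Lemma 2.1, one for each element of $Y$. Add copies of $(\alpha,\beta)$ until the size is a power of $2$. We obtain a refinement $(\alpha_1,\beta_1)$ in a simple algebra $\Lambda_1=M_{2^{k_1}}(\Lambda)$. For each $y\in Y$ it has clean members $p^y\le e_{s(y)}$ and $q^y\le f_{t(y)}$ with $p^yyq^y\ne0$.

Let $(p,q)$ be an impure cell and let $pyq\neq0$. By simplicity, $-pyq$ is a finite sum of elements $g\,y\,h$ with $g\in p\Lambda_1p^y$ and $h\in q^y\Lambda_1q$. List the couples $(g,h)$ that occur, for all such $p$, $q$ and $y$, as $(g_l,h_l)_{1\le l\le L}$. They have the following properties.

- Each $g_l$ commutes with the members of $\alpha$, since $p$ and $p^y$ both lie under $e_{s(y)}$. Similarly each $h_l$ commutes with the members of $\beta$.
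- $g_lg_{l'}=0$ and $h_lh_{l'}=0$ for all $l,l'$, since the members of an impure cell are not clean.
- A couple chosen for $y$ satisfies $g_ly'h_l=0$ for $y'\in Y\setminus\{y\}$, since the cell $(p^y,q^y)$ is pure.

By the last property,
$$y^\circ:=y+\sum_{l=1}^Lg_lyh_l=\sum_{(p,q)\text{ pure}}pyq\qquad\text{for all }y\in Y.\tag{2.1}$$

Let $N=2^{L+1}$ and let $z\in M_N(K)$ be the matrix of the cyclic shift. Set
$$G=1+\sum_{l=1}^Lg_l\otimes z^{2^l-1},\qquad H=1+\sum_{l=1}^Lh_l\otimes z^{1-2^l}.$$
These elements of $M_N(\Lambda_1)$ are unipotent, hence invertible, and they commute with $\alpha$ and $\beta$ respectively. Writing $g_0=h_0=1$, we have
$$GyH=y^\circ\otimes1+\sum_{0\le l\ne l'\le L}g_lyh_{l'}\otimes z^{2^l-2^{l'}}.$$
The exponents $2^l-2^{l'}$ are nonzero and pairwise distinct modulo $N$. So the $(i,j)$ entry of $GyH$ is $y^\circ$ if $i=j$. If $i\ne j$, it is either zero or $g_lyh_{l'}$, for indices $l\neq l'$ that depend only on $i-j$.

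Fix $p\in\alpha_1$, $q\in\beta_1$ and $i,j$. We claim that $(p\otimes E^{ii})\,GyH\,(q\otimes E^{jj})$ is nonzero for at most one $y$. For $i=j$ this follows from (2.1). For $i\neq j$, at least one of $l,l'$ is nonzero. Then $pg_lyh_{l'}q$ depends on $y$ only through $\tilde py\tilde q$, for a fixed cell $(\tilde p,\tilde q)$ with a clean member, and the claim follows.

Consequently the idempotents $G^{-1}(p\otimes E^{ii})G$ and $H(q\otimes E^{jj})H^{-1}$ form the required refinement. ∎

### 2.2 Full refinements

**Proposition 2.3.** *Let $(\alpha,\beta)$ be a full pair in an algebra $\Lambda$, and let $(\alpha',\beta')$ refine it. Then $(\alpha,\beta)$ has a full refinement $(\alpha'',\beta'')$, in some $M_{2^k}(\Lambda)$, such that $[\alpha'\beta']\subseteq[\alpha''\beta'']$. Every member of $\alpha$ and $\beta$ is split into the same number of pieces, and this number is a power of $2$ greater than $1$.*

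*Proof.* Tensor $\alpha'$ with the partition $(E^{11},E^{22})$ of $M_2(K)$, and $\beta'$ with $(E^{11}-E^{21},\,E^{21}+E^{22})$. We have $E^{11}(E^{21}+E^{22})=0\ne(E^{21}+E^{22})E^{11}$, and $f_te_s\neq0$ for all $s,t$. So we may assume that over each $(s,t)$ there is some $(i,j)$ with
$$e'_if'_j=0\neq f'_je'_i.\tag{2.2}$$

Let $N\ge|I||J|$ be a power of $2$. Since $e_sf_t\ne0$, we can choose for each $(s,t)$ a surjection
$$\pi_{st}\colon\mathbb Z_N\to\{(i,j)\text{ over }(s,t): e'_if'_j\neq0\}.$$
Apply Construction 1.4 with $\Omega_0=\mathbb Z_N$ and the following $c$. If $e'_if'_j\ne0$, then $c(i,j,\cdot)$ is any map of $\mathbb Z_N$ onto $\pi_{st}^{-1}(i,j)$. Otherwise $c(i,j,\cdot)$ is the identity. We view the functions on $\Omega_0\times\Omega$ as diagonal matrices of size $N^{2N}$.

By (1.2), the sum (1.1) has exactly one nonzero term, namely the one with $(i,j)=\pi_{st}(\mathrm{dec}(m,m'))$. Thus $e''_{s,m}f''_{t,m'}\neq0$. Adding these products over all $(m,m')$ that give the same $(i,j)$, we obtain $e'_if'_j$. Hence $[\alpha'\beta']\subseteq[\alpha''\beta'']$.

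In the formula for $f''_{t,m'}e''_{s,m}$ the terms lie in independent subspaces, and the term of an index satisfying (2.2) is nonzero by (1.2). So the new pair is full. Each member has been split into $N^N$ pieces. ∎

### 2.3 The stable characterization

**Theorem 2.4.** *Let $\Lambda$ be a simple $K$-algebra of finite or countable dimension, and let $\Lambda_\infty=\Lambda\otimes M_{2^\infty}(K)$. The following are equivalent.*

1. *The center of $\Lambda$ is $K$.*
2. *$\Lambda_\infty$ is a twisted tensor product of two subalgebras isomorphic to $\mathcal C$, with bijective twisting map.*
3. *$\Lambda_\infty=\operatorname{span}AB$ for two commutative subalgebras $A$ and $B$ that are spanned by idempotents.*

*Proof.* (1)⇒(2). The algebra $\Lambda_\infty$ is the union of the algebras $M_{2^k}(\Lambda)$, which are simple with center $K$. Let $(\alpha,\beta)$ be a full pair in $\Lambda_\infty$ and let $x\in\Lambda_\infty$. We claim that some full refinement $(\alpha'',\beta'')$ satisfies $x\in[\alpha''\beta'']$.

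We may assume that the pair and $x$ lie in $\Lambda$. For each $(s,t)$, put $e_sf_t$ into $Y$ if $e_sxf_t\in Ke_sf_t$. Otherwise put both $e_sxf_t$ and $e_sf_t-e_sxf_t$ into $Y$. The set $Y$ is linearly independent, its sum is $1$, and its span contains $x$.

Let $(\alpha',\beta')$ be given by Proposition 2.2. For each cell we have $pq=\sum_ypyq$, with at most one nonzero term. So every $pyq$ is $0$ or $pq$, and therefore $Y\subset[\alpha'\beta']$. Now Proposition 2.3 proves the claim. Fullness is symmetric, so we can equally obtain $x\in[\beta''\alpha'']$.

Start from the pair $(\{1\},\{1\})$ and apply both versions of the claim to each element of a countable basis of $\Lambda_\infty$. We get a sequence of full pairs $(\alpha_k,\beta_k)$, each refining the previous one. Let $A$ be the span of $\bigcup\alpha_k$ and $B$ the span of $\bigcup\beta_k$. By the last assertion of Proposition 2.3, both are isomorphic to $\mathcal C$. The multiplications $A\otimes B\to\Lambda_\infty$ and $B\otimes A\to\Lambda_\infty$ are surjective by construction, and injective because the pairs are full.

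(2)⇒(3) is trivial.

(3)⇒(1). Let $z$ be central in $\Lambda$. Then $z\in[\alpha\beta]$ for some partitions $\alpha\subset A$ and $\beta\subset B$. Choose a cell with $ef\ne0$. We have $z\,ef=ezf=\lambda ef$ for some $\lambda\in K$. So $z-\lambda$ is not invertible, and it vanishes because the center of $\Lambda$ is a field. ∎

## 3. McDuff factors

In this section $K=\mathbb C$, $P$ is a II₁ factor, and $D_n$ is the diagonal subalgebra of $M_n=M_n(\mathbb C)$. The proof of Proposition 2.2 is not available, because $G$ and $H$ are not unitary. Instead we move the relevant vectors into a matrix algebra, where they can be separated by projections.

### 3.1 Averages

We use the following two results. Here $\|\cdot\|_1$ is the trace norm.

**(MV)** (Das–Peterson [DP]: every finite factor has the mean value property.) Let $Q$ be a II₁ factor, and let $g$ run over the operators $\zeta\mapsto u\zeta v$ on $L^2(Q)$, with $u,v\in Q$ unitary. For every bounded operator $F$ on $L^2(Q)$, the weakly closed convex hull of the operators $gFg^*$ contains a scalar.

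**(U)** Let $\xi,\eta$ be unit vectors in $\mathcal H\otimes\mathbb C^n$, and let $\varrho,\varrho'$ be their reduced density operators on $\mathcal H$. There is a unitary $\Theta$ on $\mathbb C^n$ with $\|(1\otimes\Theta)\eta-\xi\|^2\le\|\varrho-\varrho'\|_1$.

Indeed, by Uhlmann's theorem [U] the minimum of the left side is $2-2\|\varrho^{1/2}\varrho'^{1/2}\|_1$. This is at most the squared Hilbert–Schmidt norm of $\varrho^{1/2}-\varrho'^{1/2}$, and the Powers–Størmer inequality [PS] applies.

**Lemma 3.1.** *Let $(\alpha,\beta)$ be an unbiased pair in $P$, let $\xi_{st},\eta_{st}$ be unit vectors in $\mathcal H_{st}=e_sL^2(P)f_t$, and let $\delta>0$. There are $n\geq1$, unitaries $U,V\in P\otimes D_n$ commuting with $\alpha$ and $\beta$ respectively, and unitary operators $\Theta_{st}$ on $L^2(D_n)$, such that*
$$\|(1\otimes\Theta_{st})(U\eta_{st}V)-U\xi_{st}V\|_2<\delta\qquad\text{for all }s,t.$$

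*Proof.* Let $\mathcal G$ be the group of operators $\zeta\mapsto u\zeta v$ on $L^2(P)$, where $u$ is a unitary commuting with $\alpha$ and $v$ is a unitary commuting with $\beta$. It preserves each $\mathcal H_{st}$. By an *average* we mean a map $\Phi(\sigma)=\frac1n\sum_{j=1}^ng_j\sigma g_j^*$ on trace class operators, with $g_j\in\mathcal G$. Averages preserve the trace, do not increase the trace norm, and are closed under composition.

Let $\sigma$ be a trace class operator on $\mathcal H_{st}$ with trace zero. We claim that $\inf_\Phi\|\Phi(\sigma)\|_1=0$. If not, the Hahn–Banach theorem gives a bounded operator $F$ on $\mathcal H_{st}$ with $\operatorname{Re}\operatorname{Tr}(\sigma g^*Fg)\ge1$ for all $g\in\mathcal G$. The projections $e_s$ and $f_t$ have the same trace, so they are equivalent. Hence $\mathcal H_{st}$ can be identified with $L^2(e_sPe_s)$, and $\mathcal G$ acts on it by all left and right multiplications by unitaries. By (MV), the inequality passes to a scalar operator, which contradicts $\operatorname{Tr}\sigma=0$.

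Let $\sigma_{st}$ be the difference of the rank one projections onto $\xi_{st}$ and $\eta_{st}$. Applying the claim to one cell after another and composing the averages, we find a single average $\Phi$ with $\|\Phi(\sigma_{st})\|_1<\delta^2$ for all $s,t$. Write $g_j\zeta=u_j\zeta v_j$ for its terms, and set
$$U=\sum_ju_j\otimes E^{jj},\qquad V=\sum_jv_j\otimes E^{jj}.$$
For a unit vector $\zeta\in L^2(P)$, the vector $U\zeta V=\sum_jg_j\zeta\otimes E^{jj}$ lies in $L^2(P)\otimes L^2(D_n)$. Its reduced density on $L^2(P)$ is the image under $\Phi$ of the projection onto $\zeta$. Now apply (U). ∎

### 3.2 Local measurements

Let $(\epsilon_i)$ be the standard basis of $\mathbb C^N$, and let $\psi_N=N^{-1/2}\sum_i\epsilon_i\otimes\epsilon_i$. The next lemma is due to Vaidman [V]. We include a proof of the form we need.

**Lemma 3.2.** *Let $S,T$ be finite sets, let $(\phi^{st}_j)_{j\in\mathbb Z_n}$ be an orthonormal basis of $\mathbb C^n$ for each $(s,t)$, and let $\varepsilon>0$. There are $N\ge1$, resolutions of the identity $(p^s_a)_a$ on $\mathbb C^n\otimes\mathbb C^N$ and $(q^t_b)_b$ on $\mathbb C^N$, and a function $\gamma(s,t,a,b)\in\mathbb Z_n$, such that for all $s,t,j$*
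$$\sum_{(a,b):\ \gamma(s,t,a,b)\ne j}\|(p^s_a\otimes q^t_b)(\phi_j^{st}\otimes\psi_N)\|^2\le\varepsilon .$$

*Proof.* We use the language of measurements. A first party knows $s$ and holds the vector $\phi_j^{st}$ and one half of $\psi_N$. A second party knows $t$ and holds the other half. Each performs a projective measurement, and the sum above is the probability that the guess $\gamma$ is wrong. Successive measurements by one party on disjoint tensor factors, each chosen according to that party's earlier outcomes, combine into one projective measurement. The measurements of the two parties commute. Also, $\psi_N\otimes\psi_{N'}$ is $\psi_{NN'}$ up to the order of the factors.

Let $W_h$ ($h\in\mathbb Z_n^2$) be the products of powers of the cyclic shift and of the matrix $\operatorname{diag}(e^{2\pi ik/n})_k$. They are monomial unitaries, and $W_0=1$. The vectors $(W_h^*\otimes1)\psi_n$ form an orthonormal basis, and for every $\phi\in\mathbb C^n$
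$$\phi\otimes\psi_n=\frac1n\sum_h\big((W_h^*\otimes1)\psi_n\big)\otimes W_h\phi .$$
So a party can *teleport* $\phi$ through a copy of $\psi_n$ by measuring in this basis. The outcome $h$ is uniformly distributed, and the other party is left with $W_h\phi$.

We prove by induction on $k$ that the lemma holds with $\varepsilon=(1-n^{-2})^k$, for all $S$, $T$ and all bases. The case $k=0$ is trivial. For the inductive step, let $Y_{st}$ be the unitary with $Y_{st}\phi_j^{st}=\epsilon_j$. Provide two copies of $\psi_n$ for each $s'\in S$, one outgoing and one returning.

The first party teleports its vector through the outgoing copy number $s$, with outcome $h$. For every $s'$, the second party applies $Y_{s't}$ to its half of the outgoing copy $s'$ and teleports the result through the returning copy $s'$, with outcome $h_{s'}$. Given these outcomes, the first party's half of the returning copy $s$ is in the state
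$$W_{h_s}Y_{st}W_h\,\phi_j^{st}.\tag{3.1}$$
As $j$ varies, these vectors form an orthonormal basis. It is determined by $(s,h)$, which the first party knows, and by $(t,(h_{s'})_{s'})$, which the second party knows.

The second party now performs its measurement from the inductive hypothesis for the bases (3.1). If $h\neq0$, the first party does the same. If $h=0$, it measures in the standard basis instead. In that case (3.1) is $W_{h_s}\epsilon_j$, so the outcomes determine $j$ with certainty. The probability of error is therefore at most $(1-n^{-2})(1-n^{-2})^k$. ∎

**Corollary 3.3.** *Let $\Theta_{st}$ ($s\in S$, $t\in T$) be unitary operators on $L^2(D_n)$ and let $\delta>0$. There are $N\geq1$, partitions $\pi_s$ and $\pi'_t$ of $M_n\otimes M_N$, and scalars $\lambda^{st}_{pq}$, such that for all $s,t$ and all $\zeta\in D_n$*
$$\Big\|\sum_{p\in\pi_s,\ q\in\pi'_t}\lambda^{st}_{pq}\;p(\zeta\otimes1)q-\Theta_{st}\zeta\otimes1\Big\|_2\le\delta\|\zeta\|_2 .$$

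*Proof.* Identify $L^2(M_k)$ with $\mathbb C^k\otimes\mathbb C^k$ by $\sqrt k\,E^{il}\mapsto\epsilon_i\otimes\epsilon_l$. Then $1$ corresponds to $\psi_k$, and the map $x\mapsto pxq$ corresponds to $p\otimes q^{\rm T}$. Choose an orthonormal basis of eigenvectors $\zeta_j^{st}=\sum_i\phi_j^{st}(i)\,\epsilon_i\otimes\epsilon_i$ of $\Theta_{st}$, with eigenvalues $\lambda_j^{st}$.

Let the second party first measure its factor $\mathbb C^n$ in the Fourier basis. On the vector $\zeta_j^{st}$, the outcome $m$ leaves the first party with $\big(e^{2\pi\sqrt{-1}\,im/n}\phi_j^{st}(i)\big)_i$. For fixed $(s,t,m)$ these vectors form an orthonormal basis. Apply Lemma 3.2 to these bases, with $T\times\mathbb Z_n$ in place of $T$. After transposing the second party's projections and discarding zero projections, we get partitions $\pi_s,\pi'_t$ and a guess $\gamma(s,t,p,q)$.

Set $\lambda_{pq}^{st}=\lambda^{st}_{\gamma(s,t,p,q)}$. The vectors $p(\zeta_j^{st}\otimes1)q$ are orthogonal and add up to $\zeta_j^{st}\otimes1$. So the left side of the inequality is at most $2\sqrt\varepsilon$ for $\zeta=\zeta_j^{st}$. It is then at most $2\sqrt{n\varepsilon}\,\|\zeta\|_2$ for every $\zeta$, and we take $\varepsilon$ small. ∎

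**Proposition 3.4.** *Let $(\alpha,\beta)$ be an unbiased pair in $P$, let $x\in L^2(P)$, and let $\varepsilon>0$. There is a refinement $(\alpha',\beta')$, in some $M_k(P)$, with $\operatorname{dist}(x,[\alpha'\beta'])<\varepsilon$.*

*Proof.* Write $x=\sum c_{st}\xi_{st}$ with unit vectors $\xi_{st}\in\mathcal H_{st}$, and set $\eta_{st}=e_sf_t/\|e_sf_t\|_2$. Apply Lemma 3.1 and then Corollary 3.3, with the same $\delta$. In $P\otimes M_n\otimes M_N$ consider the partitions
$$\alpha'=\big(U^*(e_s\otimes p)U\big)_{s\in S,\,p\in\pi_s},\qquad\beta'=\big(V(f_t\otimes q)V^*\big)_{t\in T,\,q\in\pi'_t}.$$
They refine $\alpha$ and $\beta$, because $U$ commutes with $\alpha$ and $V$ commutes with $\beta$. For the same reason, $U[\alpha'\beta']V$ contains the elements $(1\otimes p)\,U\eta_{st}V\,(1\otimes q)$.

The operator estimate of Corollary 3.3 is preserved by tensoring with the identity of $L^2(P)$. So a linear combination of these elements is within $\delta$ of $(1\otimes\Theta_{st})(U\eta_{st}V)$, and hence within $2\delta$ of $U\xi_{st}V$. Thus $\operatorname{dist}(x,[\alpha'\beta'])\le2\delta\sum|c_{st}|$, and we take $\delta$ small. ∎

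### 3.3 Unbiased refinements

**Proposition 3.5.** *Let $(\alpha,\beta)$ be an unbiased pair in $P$, let $(\alpha',\beta')$ refine it, let $y\in[\alpha'\beta']$, and let $\varepsilon>0$. Then $(\alpha,\beta)$ has an unbiased refinement $(\alpha'',\beta'')$ in $P\bar\otimes R$ with $|\alpha''|\geq2|\alpha|$ and $\operatorname{dist}(y,[\alpha''\beta''])<\varepsilon$.*

*Proof.* Let $n=|S|$. For each $(s,t)$, divide $[0,1)$ into half-open intervals $L_{ij}$ of length $n^2\tau(e'_if'_j)$, indexed by the $(i,j)$ over $(s,t)$. Let $\ell_{ij}$ be the increasing affine map of $[0,1)$ onto $L_{ij}$, and put $\ell_{ij}=0$ if $L_{ij}$ is empty.

Apply Construction 1.4 with $N$ large, $\Omega_0=[0,1)$ and $c(i,j,u)=\lfloor N\ell_{ij}(u)\rfloor$. Give $\Omega_0\times\Omega$ its uniform probability measure, and embed $L^\infty(\Omega_0\times\Omega)$ in $R$ preserving the trace.

Let $k=\mathrm{dec}(m,m')$ and $B_k=[k/N,(k+1)/N)$. By (1.1) and (1.2),
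$$\tau(e''_{s,m}f''_{t,m'})=\frac1{n^2|\Omega|}\sum_{(i,j)\text{ over }(s,t)}|L_{ij}\cap B_k|=\frac1{n^2N^{2N}} .$$
So the new pair, whose partitions have $nN^N$ members, is unbiased.

Write $y=\sum\lambda_{ij}e'_if'_j$. Call $(s,t,k)$ *good* if $B_k$ is contained in one interval $L_{ij}$ with $(i,j)$ over $(s,t)$. For each $(s,t)$, at most $|I||J|$ values of $k$ are not good. Let $y'$ be the sum of the elements $\lambda_{ij}e''_{s,m}f''_{t,m'}$ for which $(s,t,\mathrm{dec}(m,m'))$ is good, where $(i,j)$ is the index of the corresponding interval. By (1.1) and (1.2),
$$y-y'=\sum_{i,j}\lambda_{ij}\,e'_if'_j\otimes1_{\{(s,t,c(i,j,u))\text{ is not good}\}} .$$
Hence $\|y-y'\|_2^2\le\max|\lambda_{ij}|^2\,|I||J|/N$, which is small for large $N$. ∎

**Theorem 3.6.** *Every separable McDuff factor $M$ is a tracial twisted tensor product of two diffuse abelian subalgebras. In other words, there are Haar unitaries $u,v\in M$ such that $\{u^kv^l\}_{k,l\in\mathbb Z}$ is an orthonormal basis of $L^2(M)$.*

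*Proof.* Write $M=P\bar\otimes R\bar\otimes R\bar\otimes\cdots$, and let $P_m$ be the product of $P$ with the first $m$ copies of $R$. Choose a sequence $(x_k)$ in $\bigcup P_m$ that is dense in $L^2(M)$, with each term repeated infinitely often.

Start from the unbiased pair $(\{1\},\{1\})$. Suppose that $(\alpha_{k-1},\beta_{k-1})$ is unbiased and lies, together with $x_k$, in $P_m$. Every matrix algebra embeds unitally in $R$. So Propositions 3.4 and 3.5 give an unbiased refinement $(\alpha_k,\beta_k)$ in $P_{m+2}$ with $\operatorname{dist}(x_k,[\alpha_k\beta_k])<1/k$.

Let $A$ and $B$ be the von Neumann algebras generated by $\bigcup\alpha_k$ and $\bigcup\beta_k$. They are abelian, and they are diffuse because the members of $\alpha_k$ and $\beta_k$ have trace at most $2^{-k}$. The identity $\tau(ab)=\tau(a)\tau(b)$ holds at each stage, and so it holds on $A\times B$. The products $ab$ span a dense subspace by construction. ∎

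## 4. Factors with a Cartan subalgebra

Now there need not be matrix algebras that almost commute with a given finite set. We reduce the problem to a statement about measures.

### 4.1 Couplings

Let $\mu$ be the Lebesgue measure on $Z=[0,1)$. In this subsection $\nu$ is a Borel probability measure on $Z\times Z$, with coordinates $(y,z)$, such that:

- (a) both marginals of $\nu$ are $\mu$;
- (b) $\nu$ is carried by a countable disjoint union of graphs $\Gamma_i=\{(\gamma_i(z),z):z\in Z_i\}$ of injective Borel maps $\gamma_i\colon Z_i\to Z$;
- (c) $\nu\{(z,z):z\in Y\}\ge\frac9{16}\mu(Y)$ for every Borel set $Y$.

The *law* of two Borel maps $\mathbf a,\mathbf b$ defined on $Z$ is the image of $\nu$ under $(y,z)\mapsto(\mathbf a(y),\mathbf b(z))$. A *uniform pair of length $n$* consists of two Borel maps $Z\to\{\pm1\}^n$ whose law is uniform.

We use the following form of Lyapunov's theorem [DWW].

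**(L)** Given finitely many $g_k\in L^1(\mu)$ and finitely many measurable functions $\theta_s\ge0$ with sum $1$, there is a Borel partition $(Y_s)$ of $Z$ with $\int_{Y_s}g_k\,d\mu=\int\theta_sg_k\,d\mu$ for all $s,k$.

**Lemma 4.1.** *Let $S=\{\pm1\}^n$ and $\varepsilon>0$. There is $\delta>0$ with the following property. If the law of $\mathbf a,\mathbf b\colon Z\to S$ is within $\delta$ of the uniform law at every point, then $\mathbf a$ and $\mathbf b$ can be changed on a set of measure less than $\varepsilon$ so as to form a uniform pair.*

*Proof.* After changing $\mathbf b$ on a set whose measure tends to $0$ with $\delta$, we may assume that $\mathbf b$ is uniformly distributed. Let $\Delta(s,t)=|S|^{-2}-\nu\{\mathbf a(y)=s,\ \mathbf b(z)=t\}$. This matrix is small, and $\sum_s\Delta(s,t)=0$.

The matrix $\mathsf K(t',t)=|S|\,\nu\{\mathbf b(y)=t',\ \mathbf b(z)=t\}$ is doubly stochastic by (a), and its diagonal entries are at least $9/16$ by (c). So it is invertible, and $\mathsf K^{-1}$ has norm at most $8$ for the supremum norm. Let $\eta=\min(\varepsilon,1)/2$ and
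$$\vartheta(s,t')=\frac1{|S|}+\frac{(1-\eta)|S|}{\eta}\,(\Delta\mathsf K^{-1})(s,t').$$
Then $\sum_s\vartheta(s,t')=1$, and $\vartheta\ge0$ if $\delta$ is small. The functions $\theta_s(y)=(1-\eta)1_{\{\mathbf a(y)=s\}}+\eta\,\vartheta(s,\mathbf b(y))$ have sum $1$, and
$$\int\theta_s(y)\,1_{\{\mathbf b(z)=t\}}\,d\nu=(1-\eta)\big(|S|^{-2}-\Delta(s,t)\big)+\frac\eta{|S|}(\vartheta\mathsf K)(s,t)=|S|^{-2}.$$
Apply (L) to the conditional probabilities $\nu(\mathbf b(z)=t\mid y)$ and to the indicators of the sets $\{\mathbf a=s\}$. The resulting partition defines a map $\mathbf a'$ such that $(\mathbf a',\mathbf b)$ is uniform and $\mu\{\mathbf a'=\mathbf a\}\ge1-\eta$. ∎

Fix $d\ge1$ and a Borel set $C\subset Z\times Z$, and let $G=\Gamma_1\cup\dots\cup\Gamma_d$. For maps $\mathbf a,\mathbf b$ with finite range, set
$$v(\mathbf a,\mathbf b)=\min_\phi\int_G\big|1_C-\phi(\mathbf a(y),\mathbf b(z))\big|^2\,d\nu .$$
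The minimum is attained by a function $\phi$ with values in $[0,1]$. So changing $\mathbf a$ and $\mathbf b$ on a set of measure $\varepsilon$ increases $v$ by at most $2\varepsilon$.

**Lemma 4.2.** *Let $(\mathbf a,\mathbf b)$ be a uniform pair of length $n$, let $v=v(\mathbf a,\mathbf b)$, and let $\delta>0$. There is a uniform pair $(\mathbf a',\mathbf b')$ of length $n+1$, whose first $n$ coordinates agree with $(\mathbf a,\mathbf b)$ outside a set of measure less than $\delta$, such that*
$$v(\mathbf a',\mathbf b')\le v-v^2/d^2+\delta .$$

*Proof.* Take a minimizer $\phi$ with values in $[0,1]$, and set $\psi=1_G\cdot\big(1_C-\phi(\mathbf a(y),\mathbf b(z))\big)$. Then $|\psi|\le1$ and $\int\psi^2d\nu=v$. Moreover $\int_Q\psi\,d\nu=0$ for each set $Q=\{\mathbf a(y)=s,\ \mathbf b(z)=t\}$.

Assign independent uniform random signs to the dyadic intervals of length $2^{-k}$. Let $r(y)$ be the sign of the interval that contains $y$, and let
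$$r'(z)=\frac1d\sum_{i\le d,\ z\in Z_i}\psi(\gamma_i(z),z)\,r(\gamma_i(z))\in[-1,1].$$
We claim that, for each bounded Borel function $\kappa$ on $Z\times Z$, the following limits hold in probability as $k\to\infty$:
$$\int\kappa\,r(y)\,d\nu\to0,\qquad\int\kappa\,r'(z)\,d\nu\to0,\qquad\int\kappa\,r(y)r'(z)\,d\nu\to\frac1d\int\kappa\psi\,d\nu.\tag{4.1}$$

The first two integrals have expectation zero. The expectation of $r(y)r(\gamma_i(z))$ tends to $1$ if $y=\gamma_i(z)$, and to $0$ otherwise. Since the graphs are disjoint and $\psi$ vanishes outside $G$, the expectation of $r(y)r'(z)$ tends to $\psi(y,z)/d$. This gives the correct limit for the expectation of the third integral.

For the variances, note that the three random factors at $(y,z)$ depend only on the signs at the points $y,\gamma_1(z),\dots,\gamma_d(z)$. The marginals of $\nu$ have no atoms and the $\gamma_i$ are injective. So, for $\nu\otimes\nu$-almost every two points of $Z\times Z$, the corresponding finite sets are disjoint, and the covariances vanish for large $k$. By dominated convergence the variances tend to zero. This proves (4.1).

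Given $\eta>0$, fix $k$ and a choice of signs for which the integrals in (4.1) are within $\eta$ of their limits, for $\kappa=\psi$ and for all $\kappa=1_Q$. Those that involve $r'$ are integrals of $r'$ against finitely many functions in $L^1(\mu)$. By (L), we can replace $r'$ by a function with values $\pm1$ without changing them.

Append $r$ to $\mathbf a$ and $r'$ to $\mathbf b$. The law of the new pair takes the values $\frac14\int_Q(1\pm r(y))(1\pm r'(z))\,d\nu$, which are within $\eta$ of $\nu(Q)/4$. Its value of $v$ is at most
$$\int_G\Big|\psi-\frac vd\,r(y)r'(z)\Big|^2d\nu\le v-\frac{2v}d\Big(\frac vd-\eta\Big)+\frac{v^2}{d^2}\le v-\frac{v^2}{d^2}+2\eta .$$
Take $\eta$ small and apply Lemma 4.1. ∎

**Theorem 4.3.** *There are Borel maps $\mathbf a,\mathbf b\colon Z\to\{\pm1\}^{\mathbb N}$ whose law is the Haar measure, and such that $\mathbf a(y)$ and $\mathbf b(z)$ together generate the Borel sets of $Z\times Z$ modulo $\nu$-null sets.*

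*Proof.* Let $(C_k)$ be a dense sequence in the measure algebra of $\nu$, with each term repeated infinitely often. Choose $d_k$ with $\nu(\Gamma_1\cup\dots\cup\Gamma_{d_k})>1-2^{-k}$.

Start with the pair of length $0$. At stage $k$, apply Lemma 4.2 with $C=C_k$ and $d=d_k$, at least once and until $v<2^{-k}$. If $\delta<2^{-2k-1}d_k^{-2}$, each application to a pair with $v\ge2^{-k}$ lowers $v$ by at least $2^{-2k-1}d_k^{-2}$. So the number of applications has a bound independent of $\delta$. Taking $\delta$ small, the coordinates present at the start of stage $k$ are changed during that stage on a set of measure less than $2^{-k}$.

By the Borel–Cantelli lemma, each coordinate stabilizes almost everywhere. The limit maps $\mathbf a,\mathbf b$ have uniform law on every finite set of coordinates. By construction, the squared distance in $L^2(\nu)$ from $1_{C_k}$ to the functions of $(\mathbf a(y),\mathbf b(z))$ is at most $4\cdot2^{-k}$. Hence these functions fill $L^2(\nu)$. ∎

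### 4.2 The factorization

**Theorem 4.4.** *Let $D$ be a Cartan subalgebra of a separable II₁ factor $M$, and let $\varepsilon>0$. There are a unitary $w\in M$ with $\|w-1\|<\varepsilon$, and diffuse von Neumann subalgebras $A\subset D$ and $B\subset wDw^*$, such that $M$ is a tracial twisted tensor product of $A$ and $B$. In particular, $L^2(M)$ has an orthonormal basis $\{u^kv^l\}_{k,l\in\mathbb Z}$ with $u,v$ Haar unitaries.*

*Proof.* By the theorem of Feldman and Moore [FM], we can identify $D$ with $L^\infty(Z,\mu)$ and $L^2(M)$ with $L^2(\mathcal R,m)$. Here $\mathcal R\subset Z\times Z$ is a countable measure preserving Borel equivalence relation, and $m$ is the integral of the counting measures on its classes. This identification has the following properties.

- The unit is the indicator of the diagonal, and $(axb)(y,z)=a(y)x(y,z)b(z)$ for $a,b\in D$.
- For $x\in M$ we have $|x(y,z)|\le\|x\|$ and $|x^*(y,z)|=|x(z,y)|$ almost everywhere.
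- $\mathcal R$ is a countable disjoint union of graphs of injective Borel maps, and the indicator of each such graph is a partial isometry in $M$.

Divide $\mathcal R\cap\{y<z\}$ into such graphs, let $v_n$ be their indicators, and set $h=\sum2^{-n}(v_n+v_n^*)$. This is a selfadjoint element of $M$ that is nonzero almost everywhere off the diagonal. For almost every $(y,z)\in\mathcal R$, the function
$$\theta\mapsto e^{i\theta h}(y,z)=\sum_{k\geq0}\frac{(i\theta)^k}{k!}\,h^k(y,z)$$
is entire and not identically zero, so it has only countably many zeros. By Fubini's theorem, for almost every real $\theta$ the unitary $w=e^{i\theta h}$ is nonzero almost everywhere on $\mathcal R$. Choose such a $\theta$ with $\|w-1\|<\min(\varepsilon,1/4)$.

The measure $\nu=|w|^2m$ satisfies (a) because $w$ is unitary, and (b) because it is carried by $\mathcal R$. It satisfies (c) because $|w(z,z)|\ge3/4$. Since $w$ vanishes almost nowhere, $\phi\mapsto\phi\cdot w$ (pointwise product) is a unitary from $L^2(\nu)$ onto $L^2(M)$. It sends the function $a(y)b(z)$ to $awb$.

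Let $\mathbf a,\mathbf b$ be given by Theorem 4.3, and let $A,B_0\subset D$ be the algebras of bounded functions of $\mathbf a$ and of $\mathbf b$. They are diffuse, and $a\otimes b\mapsto a(y)b(z)$ extends to a unitary from $L^2(A)\otimes L^2(B_0)$ onto $L^2(\nu)$. Hence $a\otimes b\mapsto awb$ extends to a unitary onto $L^2(M)$. Multiplying on the right by $w^*$, we obtain the theorem with $B=wB_0w^*$. ∎

## 5. Examples

**Example 5.1.** Theorem 2.4 applies to the Weyl algebras in characteristic zero, to the Leavitt algebras $L_K(1,n)$ with $n\geq2$, and to all central division algebras of at most countable dimension. After tensoring with $M_{2^\infty}(K)$, all of them are obtained by twisting the same commutative algebra $\mathcal C\otimes\mathcal C$. The Weyl algebras have no nontrivial idempotents, so the stabilization cannot be omitted.

**Example 5.2.** The group factor of $\mathbb Z^3\rtimes SL_3(\mathbb Z)$ has property (T), and the subgroup $\mathbb Z^3$ generates a Cartan subalgebra. By Theorem 4.4 this factor has an orthonormal basis $\{u^kv^l\}$. Since $u$ commutes with $w^*vw$, we can even require that $\|u^kv^l-v^lu^k\|<\varepsilon$ for all $k,l$.

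**Example 5.3.** By [GP, Theorem 4.2] (see also [P2, Theorem 2.9]), $L^2$ of a free group factor $L(\mathbb F_n)$, $n\geq 2$, is not a finitely generated bimodule over two hyperfinite subalgebras. In particular $L(\mathbb F_n)$ is not a tracial twisted tensor product of abelian algebras. By Theorem 3.6, $L(\mathbb F_n)\bar\otimes R$ is one.

**Remark 5.4.** Ge and Popa [GP] define the abelian length of a II₁ factor as the least number of abelian subalgebras whose products span a dense subspace. For the factors of Theorems 3.6 and 4.4 it takes the least possible value, $2$. We do not know whether every factor of abelian length $2$, or every factor with property Gamma, is a tracial twisted tensor product of abelian algebras.
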